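\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{A direct approach to the Flaschka map\\
of multi-diagonal Toda lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Odzijewicz and Ratiu that the
Flaschka map of the semi-infinite $k$-diagonal Toda lattice is an
equivariant momentum map. Symplectic induction and reduction are replaced
by one change of variables and one identity for a one-form. The argument
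provides global Darboux coordinates for every $k$ and shows that all the
Hamiltonian vector fields in question exist. The generic bidiagonal
coadjoint orbits, the integrals in involution, and the solution of the
Toda hierarchy in action-angle and in the original variables are then
deduced.
\end{abstract}

\tableofcontents

\section{Introduction}

Flaschka's variables \cite{F} carry the finite Toda lattice to a
Hamiltonian system on a coadjoint orbit of a triangular group
\cite{A,K}. With infinitely many particles this picture needs care: the
phase space is only weakly symplectic, and a smooth function need not have
a Hamiltonian vector field. Odzijewicz and Ratiu \cite{OR} made it rigorous
for operators with any finite number $k$ of diagonals. Their central
theorem states that a generalized Flaschka map, defined on
$(\ell^\infty)^{k-1}\times(\ell^1)^{k-1}$, is an equivariant momentum map
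with values in the $k$-diagonal trace class operators. They first prove a
bidiagonal version in coordinates (\cite{OR}, Proposition 6.2). The general
case (\cite{OR}, \S7) is obtained from it by symplectic induction. This
requires a reduction theorem for weak symplectic manifolds, invariant
splittings, and the trivialization of an associated bundle; see also
\cite{OR2}.

The purpose of this paper is to prove both versions at once, with none of
these tools. We take the value $\rho$ of the Flaschka map as one of the
variables. Equivariance is then visible, the symplectic potential becomes
$\langle\rho,\dd g\,g^{-1}\rangle$, and the product rule shows that the
group changes this potential by an exact form. The proof also gives two
facts beyond the original statement. The symplectic form has global Darboux
coordinates for every $k$, which were found in \cite{OR} for $k\le3$. The
Hamiltonian vector fields of the integrals always exist, which is a proviso
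in \cite{OR}, \S7.

The idea behind the change of variables is that the phase space is a
magnetic cotangent bundle. In finite dimensions, the link between Flaschka
maps and such bundles is developed by Bloch, Gay-Balmaz, and Ratiu
\cite{BGR}. Obtaining a momentum map from a potential that is invariant up
to exact forms is Noether's classical argument, and the bidiagonal case of
our identity \eqref{key} appears in \cite{OR}, \S6. For the dynamics we use
the factorization method of Symes \cite{S}, extended to bounded operators
by Deift, Li, and Tomei \cite{DLT}. Smooth factorizations in Schatten
classes are due to Belti\c{t}\u{a} \cite{B}, and Goli\'nski and Tumpach
\cite{GT} apply them to Lax equations within a Banach version of the
Adler-Kostant-Symes theorem. The spectral solution of the lattice goes back
to Moser \cite{M} and Berezanskii \cite{Be}. We claim no novelty for these
methods, and we prove what we need from them.

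Section \ref{algebra} sets up the multi-diagonal algebra, and Section
\ref{flaschka} contains the main theorem and its whole proof. The other
three sections derive from it the remaining results announced in the
abstract of \cite{OR}. Section \ref{bidiagonal} describes the generic
bidiagonal orbits. Section \ref{dynamics} integrates the $k$-diagonal
hierarchy, and involutivity comes out as a by-product. The last section
treats the semi-infinite Toda lattice.

\medskip

\noindent\textbf{Conventions.} All spaces are real and the number of
diagonals is finite. We neither use nor reprove the abstract induction
theory of \cite{OR}, or its statements on operators with infinitely many
diagonals.

\section{The multi-diagonal algebra and its predual}
\label{algebra}

\paragraph{Truncated products.} Let $\{|n\rangle\}_{n\ge0}$ be an
orthonormal basis of a Hilbert space and let
$S:=\sum_n|n\rangle\langle n+1|$ be the shift. The $j$th diagonal of an
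operator $x$ consists of the entries $x_{n,n+j}$. Sequences are identified
with diagonal operators. Fix $k\ge2$, put $\kappa:=k-1$, and let
\[
\Lambda:=\{0,1,\dots,\kappa\}\quad\text{(multi-diagonal case)}
\qquad\text{or}\qquad
\Lambda:=\{0,\kappa\}\quad\text{(bidiagonal case)}.
\]
Let $\g$ be the space of bounded operators supported on the diagonals
$j\in\Lambda$, and $\g_*$ the space of trace class operators supported on
the diagonals $-j$, $j\in\Lambda$. These are finite sums of copies of
$\ell^\infty$ and of $\ell^1$, and the pairing
$\langle\rho,x\rangle:=\Tr(\rho x)$ makes $\g$ the dual of $\g_*$. In
\cite{OR} they are called $L^\infty_{+,k}$, $L^1_{-,k}$ in the first case
and $I^\infty_{+,0,k-1}$, $I^1_{-,0,k-1}$ in the second.

\textit{Until the end of \S\ref{bidiagonal} all products are truncated.}
For $x,y\in\g$ and $\rho\in\g_*$, we delete from $xy$ the diagonals beyond
the $\kappa$th, and from $x\rho$ and $\rho x$ the diagonals above the main
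one. The first rule is the passage to a quotient by an ideal, so $\g$ is a
unital associative Banach algebra. The deleted terms do not contribute to
the traces in
\begin{equation}\label{cyclic}
\langle\rho,xy\rangle=\langle\rho x,y\rangle=\langle y\rho,x\rangle .
\end{equation}
Since $\g$ separates the points of $\g_*$, it follows that $\g_*$ is a
$\g$-bimodule.

For an element $x$ of $\g$ or $\g_*$, write $x_0$ for its main diagonal,
$x_\top$ for its outermost diagonal (number $\kappa$ or $-\kappa$), and
$x^\flat:=x-x_\top$. The same symbols denote the corresponding subspaces.
The pairing respects this splitting, and counting diagonals gives
\begin{equation}\label{top}
xcy=x_0cy_0,\qquad (x\rho y)_\top=x_0\rho_\top y_0
\qquad\text{for}\quad x,y\in\g,\ c\in\g_\top,\ \rho\in\g_* .
\end{equation}
In particular $\g_\top$ is an ideal.

\paragraph{The group and the Lie-Poisson bracket.} Strictly upper
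triangular elements of $\g$ are nilpotent. Hence the open set
$G:=\{g\in\g\mid\inf_n g_{nn}>0\}$ is a Banach Lie group with Lie algebra
$\g$. By \eqref{cyclic}, its coadjoint action on $\g_*$ is
$\operatorname{Ad}^*_{h^{-1}}\rho=h\rho h^{-1}$. The Lie-Poisson bracket is
\[
\{f_1,f_2\}(\rho):=\langle\rho,[Df_1(\rho),Df_2(\rho)]\rangle .
\]

\paragraph{Momentum maps.} A closed two-form $\Omega$ is {\bfi weak
symplectic\/} if $v\mapsto\Omega(v,\cdot)$ is injective at each point. The
Hamiltonian vector field of a function $F$, when it exists, is defined by
$\Omega(X_F,\cdot)=\dd F$, and $\{F_1,F_2\}:=\Omega(X_{F_1},X_{F_2})$. As
in \cite{OR}, a smooth map $\J$ to $\g_*$ is a {\bfi momentum map\/} if
\begin{equation}\label{poisson}
\{f_1\circ\J,f_2\circ\J\}=\{f_1,f_2\}\circ\J
\end{equation}
for all locally defined smooth $f_1,f_2$ whose pull backs have Hamiltonian
vector fields.

\section{The Flaschka map}
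\label{flaschka}

We begin by writing the objects of \cite{OR}, \S\S6--7, in the present
notation. Fix any $\nu\in(\g_*)_\top$, with entries
$\nu_n:=\nu_{n+\kappa,n}$. The phase space $P$ has coordinates
$\bq,\bq_j\in\ell^\infty$ and $\bp,\bp_j\in\ell^1$, where
$j\in\Lambda\setminus\{0,\kappa\}$. Thus
$P=(\ell^\infty)^{k-1}\times(\ell^1)^{k-1}$ in the multi-diagonal case and
$P=\ell^\infty\times\ell^1$ in the bidiagonal one. Put
\[
u:=\I+\sum_j\bq_jS^j\in G,\qquad
\eta:=\bp+\sum_j(S^T)^j\bp_j+e^{\bq}\nu e^{-\bq}\in\g_* .
\]
The {\bfi Flaschka map\/} and the two-form on $P$ are
\begin{equation}\label{data}
\J:=u\eta u^{-1},\qquad \Omega:=-\dd\Theta,\qquad
\Theta:=\Tr(\bp\,\dd\bq)+\langle\eta,u^{-1}\dd u\rangle .
\end{equation}
For $h\in G$, factor $hu=u'b$ with $u':=(hu)^\flat h_0^{-1}$ and
$b:=h_0+(hu)_\top$. Then $h$ sends the point described by $(\bq,u,\eta)$ to
the point described by
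\begin{equation}\label{oldaction}
(\bq',u',\eta'):=(\bq+\log h_0,\ u',\ b\eta b^{-1}).
\end{equation}
In the bidiagonal case $u=\I$, so that $\Omega=\sum\dd q_n\wedge\dd p_n$
and $\J=\bp+e^{\bq}\nu e^{-\bq}$.

\begin{theorem}\label{main}
In both cases, for every $k\ge2$ and every $\nu$, the following hold.
\begin{itemize}
\item[{\rm\textbf{(i)}}] $\Omega$ is weak symplectic. There are global
coordinates $(g,\xi)\in(G\cap\g^\flat)\times\g_*^\flat$ on $P$ in which
\[
\Theta=\langle\xi,\dd g\rangle,\qquad \J=g\,(\xi+\nu g_0^{-1}).
\]
\item[{\rm\textbf{(ii)}}] Formula \eqref{oldaction} defines a smooth
symplectic action of $G$ on $P$, and $\J(h\cdot z)=h\,\J(z)\,h^{-1}$ for
all $h\in G$ and $z\in P$.
\item[{\rm\textbf{(iii)}}] $\J$ is a momentum map. Moreover, for every
locally defined smooth function $f$ on $\g_*$, the function $f\circ\J$ has
the Hamiltonian vector field
\begin{equation}\label{field}
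X_{f\circ\J}(z)=x_P(z),\qquad x:=Df(\J(z)),
\end{equation}
where $x_P$ is the infinitesimal generator of the action.
\end{itemize}
\end{theorem}

\noindent\textbf{Proof.} Introduce the variables $g:=ue^{\bq}$ and
$\rho:=u\eta u^{-1}=\J$. By \eqref{top}, they identify $P$ with
\begin{equation}\label{model}
\left\{(g,\rho)\in G\times\g_*\mid
g_\top=0,\ \ \rho_\top=g_0\nu g_0^{-1}\right\},
\end{equation}
the smooth inverse being $\bq=\log g_0$, $u=gg_0^{-1}$,
$\eta=u^{-1}\rho u$. We have
$\dd g\,g^{-1}=u(u^{-1}\dd u+\dd\bq)u^{-1}$. Also, $hu=u'b$ gives
$(hg)^\flat=u'e^{\bq'}$ and $u'\eta'u'^{-1}=h\rho h^{-1}$. So \eqref{data}
and \eqref{oldaction} become
\begin{equation}\label{new}
\Theta=\langle\rho,\dd g\,g^{-1}\rangle,\qquad
h\cdot(g,\rho)=\left((hg)^\flat,\ h\rho h^{-1}\right).
\end{equation}

\textbf{(i)} The condition on $\rho$ in \eqref{model} says that
$(g^{-1}\rho)_\top=\nu g_0^{-1}$. Hence $g$ and $\xi:=(g^{-1}\rho)^\flat$
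are global coordinates, with $\rho=g(\xi+\nu g_0^{-1})$. Since
$\dd g_\top=0$, we get
$\Theta=\langle g^{-1}\rho,\dd g\rangle=\langle\xi,\dd g\rangle$. Thus
$\Omega$ is the canonical form on an open subset of
$\g^\flat\times\g_*^\flat$. It is weakly nondegenerate because the pairing
of these two spaces is nondegenerate.

\textbf{(ii)} The second formula in \eqref{new} preserves \eqref{model} by
\eqref{top}, and it is an action because $\g_\top$ is an ideal. It is
smooth, and it displays the equivariance of $\J=\rho$. Now fix $h$, put
$(g',\rho'):=h\cdot(g,\rho)$, and write
\[
hg=g'(\I+c),\qquad c:=(h_0g_0)^{-1}(hg)_\top\in\g_\top .
\]
The product rule and \eqref{top} give
\[
h\,(\dd g\,g^{-1})\,h^{-1}=\dd g'\,g'^{-1}+g_0'\,\dd c\,g_0'^{-1}.
\]
Pair both sides with $\rho'=h\rho h^{-1}$. As
$\rho'_\top=g'_0\nu g_0'^{-1}$, the result is
\begin{equation}\label{key}
\Theta=h^*\Theta+\dd\langle\nu,c\rangle .
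\end{equation}
Therefore $h^*\Omega=\Omega$.

\textbf{(iii)} For $x\in\g$ we have $x_P=((xg)^\flat,[x,\rho])$. Put
$\beta:=\langle\nu g_0^{-1},(xg)_\top\rangle$. Differentiating \eqref{key}
along $h=\exp(tx)$ at $t=0$ gives $\mathcal{L}_{x_P}\Theta=-\dd\beta$,
while
\[
\Theta(x_P)=\langle g^{-1}\rho,\ xg-(xg)_\top\rangle
=\langle\rho,x\rangle-\beta .
\]
By Cartan's formula,
\begin{equation}\label{noether}
\Omega(x_P,\cdot)=\dd\big(\Theta(x_P)\big)-\mathcal{L}_{x_P}\Theta
=\dd\langle\rho,x\rangle .
\end{equation}
For $x=Df(\J(z))$, the right hand side at $z$ is $\dd(f\circ\J)(z)$. This
proves \eqref{field}. Finally, \eqref{noether} and \eqref{cyclic} give
\begin{equation}\label{kks}
\Omega(x_P,y_P)=\langle[y,\rho],x\rangle=\langle\rho,[x,y]\rangle ,
\end{equation}
and taking $x=Df_1(\rho)$, $y=Df_2(\rho)$ yields \eqref{poisson}.
\quad$\blacksquare$

\paragraph{Remarks.} (i) The group $GL^\infty_{+,k}$ of \cite{OR} consists
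of all invertible elements of $\g$, although the logarithm in
\eqref{oldaction} confines the action to $G$. The argument from \eqref{new}
onwards does not use positivity. It applies to the larger group if that
group replaces $G$ in \eqref{model}.

(ii) It is observed in \cite{OR} that for $k>3$ the form $\Omega$ is
neither canonical nor magnetic. Part \textbf{(i)} shows that this is a
feature of the coordinates $\bq_j,\bp_j$ only.

\section{The bidiagonal case}
\label{bidiagonal}

Let $\Lambda=\{0,\kappa\}$. Each $h\in G$ is uniquely of the form
$h_0(\I+c)$ with $c\in\g_\top$, and
\begin{equation}\label{coad}
h\rho h^{-1}=\rho_0+[c,\rho_\top]+h_0\rho_\top h_0^{-1}.
\end{equation}
Put $c_n:=c_{n,n+\kappa}$ and $a_n:=\rho_{n+\kappa,n}$, with the value zero
for $n<0$. Then $[c,\rho_\top]$ is diagonal with entries
$c_na_n-c_{n-\kappa}a_{n-\kappa}$, and the last term of \eqref{coad} has
entries $a_nh_{n+\kappa,n+\kappa}/h_{nn}$. Denote by $Z\subset G$ the
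finite dimensional subgroup of $\kappa$-periodic diagonal operators, and
set
\[
\Delta:=\{e^{\bq}\nu e^{-\bq}\mid\bq\in\ell^\infty\},\qquad
\mathcal{N}:\g_\top\to\ell^1,\quad \mathcal{N}c:=[c,\nu].
\]
The group $Z$ translates $\bq$ by periodic sequences and fixes $\bp$, so
$\J$ is constant on its orbits. The definition of $\J$ shows that
$\J(\ell^\infty\times\{0\})=\Delta$ and $\J(P)=\ell^1+\Delta$.

\begin{proposition}
Assume that $\nu$ is generic, that is, $\nu_n\ne0$ for all $n$. Let
$\rho=\bp+\nu$ with $\bp\in\ell^1$.
\begin{itemize}
\item[{\rm\textbf{(i)}}] $Z$ is both the center of $G$ and the stabilizer
of $\rho$. The coadjoint orbit of $\rho$ is $\bp+\im\mathcal{N}+\Delta$ and
is thus identified with the Banach Lie group $G/Z$.
\item[{\rm\textbf{(ii)}}] The fibers of $\J$ are the $Z$-orbits. The set
$\J(P)\cong P/Z$ is a union of coadjoint orbits, indexed by
$\ell^1/\im\mathcal{N}$.
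\item[{\rm\textbf{(iii)}}] The map $\Phi(h):=h\cdot(\mathbf{0},\bp)$ is
injective and sends each coset of $Z$ onto a fiber of $\J$. The form
$\Phi^*\Omega$ is left invariant, equals $\langle\rho,[x,y]\rangle$ at the
identity, and descends to a weak symplectic form on $G/Z$.
\item[{\rm\textbf{(iv)}}] The orbit map $G/Z\to\g_*$ has injective
derivative but is not an immersion. The trace zero elements of $\J(P)$ do
not form a single orbit.
\end{itemize}
\end{proposition}

\noindent\textbf{Proof.} If $\mathcal{N}c=0$, then
$c_n\nu_n=c_{n-\kappa}\nu_{n-\kappa}$ for all $n$, so $c=0$ by induction.
Also $h_0\nu h_0^{-1}=\nu$ if and only if $h_0\in Z$. Now \eqref{coad}
gives the stabilizer and the orbit. The group $Z$ is central, and every
central element fixes $\rho$. This proves \textbf{(i)}, and \textbf{(ii)}
follows from the same observations.

We have $\Phi(h)=(\log h_0,\bp+\mathcal{N}c)$, which is injective and maps
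cosets of $Z$ onto $Z$-orbits. Theorem \ref{main}(ii) and \eqref{kks}
identify $\Phi^*\Omega$. Its kernel at the identity is the kernel of
\[
x\longmapsto[x,\rho]=\mathcal{N}x_\top+[x_0,\nu],
\]
which is the Lie algebra of $Z$. This proves \textbf{(iii)} and the first
assertion of \textbf{(iv)}.

Since $\nu_n\to0$, the injective operator $\mathcal{N}$ is not bounded
below, so its range is not closed. Hence the range of $x\mapsto[x,\rho]$ is
not closed either. For the same reason $\im\mathcal{N}$ is a proper
subspace of the trace zero hyperplane of $\ell^1$, which completes
\textbf{(iv)}.
\quad$\blacksquare$

\section{Dynamics of the $k$-diagonal systems}
\label{dynamics}

Let $\Lambda=\{0,\dots,\kappa\}$, with $\nu$ arbitrary. \textit{From now on
products are ordinary operator products.} To $\rho\in\g_*$ associate the
symmetric operator $\sigma:=\rho+\rho^T-\rho_0$. The $k$-diagonal Toda
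Hamiltonians are
\[
I_l(\rho):=\frac1l\Tr\sigma^l,\qquad H_l:=I_l\circ\J,\qquad l\ge1 .
\]
For a symmetric matrix $Y$, let $Y^+$ be the upper triangular matrix with
$Y^++(Y^+)^T=2Y$. Let $\pi$ be the continuous homomorphism from the bounded
upper triangular operators to $\g$ which keeps the first $k$ diagonals.
Since $\Tr(Y\,\delta\sigma)=\Tr(Y^+\delta\rho)$ for symmetric banded $Y$,
\begin{equation}\label{gradient}
DI_{l+1}(\rho)=\pi\big((\sigma^l)^+\big).
\end{equation}

Let $\mathcal{R}$ be the set of bounded invertible upper triangular
operators with positive diagonal. Each of them maps every
$\operatorname{span}\{|0\rangle,\dots,|n\rangle\}$ onto itself. So
$\mathcal{R}$ is a group and $\pi(\mathcal{R})\subset G$. For
$R\in\mathcal{R}$,
\begin{equation}\label{lower}
\operatorname{Ad}^*_{\pi(R)^{-1}}\rho
=\text{the part of }R\sigma R^{-1}\text{ on and below the main diagonal}.
\end{equation}
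Indeed, $R(\sigma-\rho)R^{-1}$ is strictly upper triangular, and the
relevant entries of $R\rho R^{-1}$ involve only the first $k$ diagonals of
$R^{\pm1}$.

Fix $z\in P$, let $\sigma$ correspond to $\rho=\J(z)$, and choose
$r>\|\sigma\|$. The times $\bt=(t_0,t_1,\dots)$ range over the Banach space
defined by $\sum|t_l|r^l<\infty$. It contains all finite sequences, and it
contains $\ell^\infty$ if $r<1$. Write $\partial_l:=\partial/\partial t_l$
and
\[
w_{\bt}(\lambda):=\sum_{l\ge0}t_l\lambda^l,\qquad
E(\bt):=e^{w_{\bt}(\sigma)}.
\]

\begin{proposition}\label{flows}
There is a unique factorization $E(\bt)=Q(\bt)R(\bt)$ with $Q(\bt)$
orthogonal and $R(\bt)\in\mathcal{R}$.
\begin{itemize}
\item[{\rm\textbf{(i)}}] The point $z(\bt):=\pi(R(\bt))\cdot z$ depends
smoothly on $\bt$, and $\partial_lz(\bt)=X_{H_{l+1}}(z(\bt))$ for all
$l\ge0$.
\item[{\rm\textbf{(ii)}}] The symmetric operator associated to
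$\J(z(\bt))$ is $\sigma(\bt)=R\sigma R^{-1}=Q^T\sigma Q$. It solves the Lax
equations $\partial_l\sigma(\bt)=[\sigma(\bt),B_l]$, where
$B_l:=\sigma(\bt)^l-(\sigma(\bt)^l)^+$.
\item[{\rm\textbf{(iii)}}] The $H_l$ are in involution on $P$, with
complete commuting flows. The $I_l$ are in involution on $\g_*$.
\end{itemize}
\end{proposition}

\noindent\textbf{Proof.} The vectors $E|n\rangle$ are linearly independent
and have dense span. The Gram-Schmidt process turns them into an
orthonormal basis $Q|n\rangle$, and $R:=Q^TE\in\mathcal{R}$. The only
orthogonal element of $\mathcal{R}$ is $\I$, so $R$ is the unique solution
in $\mathcal{R}$ of $R^TR=E^2$. As $E$ commutes with $\sigma$, we have
$R\sigma R^{-1}=Q^T\sigma Q$. This operator is symmetric, so \eqref{lower}
and equivariance prove the first assertion of \textbf{(ii)}.

Next,
$E(\bt+\mathbf{s})=Q(\bt)\,e^{w_{\mathbf{s}}(\sigma(\bt))}R(\bt)$. By
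uniqueness,
\begin{equation}\label{cocycle}
R(\bt+\mathbf{s})=\widetilde R(\mathbf{s})R(\bt),
\end{equation}
where $\widetilde R$ is the factor belonging to the initial point $z(\bt)$.
It therefore suffices to study $R$ near $\bt=\mathbf{0}$. The time $t_0$
only multiplies $R$ by $e^{t_0}$, so take $t_0=0$. Then $E^2-\I$ is a
smooth function of $\bt$ with values in the Hilbert-Schmidt operators,
because $\|\sigma^l\|_2\le r^{l-1}\|\sigma\|_2$ for $l\geq1$. The map
\[
U\longmapsto(\I+U)^T(\I+U)-\I,
\]
from upper triangular to symmetric Hilbert-Schmidt operators, has the
invertible derivative $U\mapsto U+U^T$ at zero. By the inverse function
theorem and uniqueness, $R=\I+U$ is smooth near $\bt=\mathbf{0}$.
Differentiating $R^TR=E^2$ gives $\partial_lR(\mathbf{0})=(\sigma^l)^+$,
and then \eqref{cocycle} gives
\[
\partial_lR(\bt)=\big(\sigma(\bt)^l\big)^+R(\bt).
\]
In view of \eqref{gradient} and \eqref{field}, this is \textbf{(i)}. It
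also gives the Lax equations.

The flows are defined for all times, and they commute by \eqref{cocycle}.
By \textbf{(ii)} each $H_j$ is constant along each of them, so
$\{H_j,H_l\}=0$. Every $\rho\in\g_*$ is a value of $\J$ for the choice
$\nu=\rho_\top$, so $\{I_j,I_l\}=0$ by \eqref{poisson}.
\quad$\blacksquare$

\paragraph{Remark.} A second family,
$\frac1l\Tr\rho^l=\frac1l\Tr\rho_0^l$, is considered in \cite{OR}, \S5.
These functions have diagonal derivatives, so they are in involution. By
\eqref{field}, their pull backs have the flows
$z\mapsto\exp(t\rho_0^{l-1})\cdot z$.

\section{The semi-infinite Toda lattice}

Take $k=2$ and all $\nu_n\neq0$. Then $\sigma$ is the Jacobi matrix with
diagonal entries $p_n$ and off-diagonal entries
$a_n=\nu_ne^{q_{n+1}-q_n}$, and $H_2=\frac12\sum p_n^2+\sum a_n^2$ is the
Toda Hamiltonian. By induction,
\begin{equation}\label{krylov}
\sigma^j|0\rangle\in a_0\cdots a_{j-1}|j\rangle
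+\operatorname{span}\{|0\rangle,\dots,|j-1\rangle\}.
\end{equation}
Thus $|0\rangle$ is cyclic for the compact symmetric operator $\sigma$.
There is consequently an orthonormal basis of eigenvectors $v_m$, with
distinct eigenvalues $\lambda_m$ and masses
$\mu_m:=\langle0|v_m\rangle^2>0$. Define
\[
s_j:=\langle0|\sigma^j|0\rangle=\sum_m\mu_m\lambda_m^j,\qquad
D_n:=\det(s_{i+j})_{0\le i,j\le n},\qquad
\varphi_m:=q_0+\tfrac12\log\mu_m .
\]
Let $D'_n$ be the determinant $D_n$ with its last column replaced by
$(s_{n+1},\dots,s_{2n+1})^T$, and set $D_{-1}:=1$, $D'_{-1}:=0$.

\begin{proposition}
Let $\tau(\bt):=\sum_m\mu_m(\mathbf{0})\,e^{2w_{\bt}(\lambda_m)}$.
\begin{itemize}
\item[{\rm\textbf{(i)}}] Along the hierarchy the $\lambda_m$ are constant,
and
\[
\mu_m(\bt)=\frac{\mu_m(\mathbf{0})\,e^{2w_{\bt}(\lambda_m)}}{\tau(\bt)},
\qquad s_j(\bt)=\frac12\,\partial_j\log\tau,\qquad
\varphi_m(\bt)=\varphi_m(\mathbf{0})+w_{\bt}(\lambda_m).
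\]
\item[{\rm\textbf{(ii)}}] At every point of $P$,
\[
a_n^2=\frac{D_{n-1}D_{n+1}}{D_n^2},\qquad
p_n=\frac{D'_n}{D_n}-\frac{D'_{n-1}}{D_{n-1}} .
\]
In particular the action-angle variables $(\lambda_m,\varphi_m)$ determine
$(\bq,\bp)$.
\item[{\rm\textbf{(iii)}}] One has
$q_n(\bt)=q_n(\mathbf{0})+\log R_{nn}(\bt)$, and the group element
$\pi(R(\bt))$ is given by
\[
R_{nn}^2=\tau(\bt)\,
\frac{D_n(\bt)\,D_{n-1}(\mathbf{0})}{D_{n-1}(\bt)\,D_n(\mathbf{0})},\qquad
R_{n,n+1}=\frac{R_{nn}}{a_n(\mathbf{0})}
\left(\frac{D'_n(\bt)}{D_n(\bt)}
-\frac{D'_n(\mathbf{0})}{D_n(\mathbf{0})}\right).
\]
\end{itemize}
\end{proposition}

\noindent\textbf{Proof.} \textbf{(i)} The first column of $E=QR$ reads
$E|0\rangle=R_{00}\,Q|0\rangle$. Taking norms gives $R_{00}^2=\tau$. The
eigenvectors of $\sigma(\bt)=Q^T\sigma Q$ are the $Q^Tv_m$, and
\[
\langle0|Q^Tv_m\rangle
=\tau^{-1/2}e^{w_{\bt}(\lambda_m)}\langle0|v_m\rangle .
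\]
This gives $\mu_m(\bt)$, and hence $s_j(\bt)$. By \eqref{oldaction},
$q_0(\bt)=q_0(\mathbf{0})+\frac12\log\tau$, which gives $\varphi_m(\bt)$.

\textbf{(ii)} We recall the classical computation (see \cite{Ak}). Let $C$
be the triangular square matrix with columns $\sigma^j|0\rangle$,
$0\le j\le n$, and let $\sigma^{(n)}$ be the upper left corner of $\sigma$
of the same size. Then
\[
A:=(s_{i+j})=C^TC,\qquad A':=(s_{i+j+1})=C^T\sigma^{(n)}C .
\]
The first identity and \eqref{krylov} give
$D_n/D_{n-1}=(a_0\cdots a_{n-1})^2$. The two together give
$p_0+\dots+p_n=\Tr(A^{-1}A')$. For $j<n$, column $j$ of $A'$ is column
$j+1$ of $A$. So only the last diagonal entry of $A^{-1}A'$ can be
non-zero, and it equals $D'_n/D_n$ by Cramer's rule. This proves both
formulas. Finally, $\sum_me^{2\varphi_m}=e^{2q_0}$ recovers $q_0$ and the
masses. These determine the moments, then $p_n$ and $a_n^2$, and then
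$q_{n+1}-q_n=\frac12\log(a_n^2/\nu_n^2)$.

\textbf{(iii)} The formula for $q_n$ is \eqref{oldaction}. By \eqref{coad}
with $h=\pi(R)$,
\[
a_n(\bt)=a_n(\mathbf{0})\frac{R_{n+1,n+1}}{R_{nn}},\qquad
\sum_{j=0}^n\big(p_j(\bt)-p_j(\mathbf{0})\big)
=a_n(\mathbf{0})\frac{R_{n,n+1}}{R_{nn}} .
\]
Now use $R_{00}^2=\tau$ and \textbf{(ii)}.
\quad$\blacksquare$

\paragraph{Remarks.} (i) The solution in \cite{OR}, \S8, is derived for
$\sigma\ge0$, $\|\sigma\|<1$, and $\bt\in\ell^\infty$, which is the case
$r<1$ above with an additional sign condition. The factor $R_{00}$, left
undetermined there, equals $\sqrt{\tau}$. If some $\nu_n$ vanish,
Proposition \ref{flows} still gives the solution.

(ii) As in \cite{OR}, the term action-angle refers to conserved quantities
and linearly moving variables which together determine the state. We make
no assertion about the brackets $\{\varphi_m,\varphi_n\}$. The spectral
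data are also described in \cite{OR} as a chart on an open set of positive
operators. We do not repeat this: since $p_n\to0$, the positive operators
have empty interior among the trace class Jacobi matrices.

\end{document}
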